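\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{Merging for inhomogeneous finite Markov chains:\\
from entropy inequalities to relative-sup bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that entropy contraction and the modified logarithmic Sobolev
inequality control the convergence of finite Markov chains in the
relative-sup distance, and not only in total variation. If the nonzero
transition probabilities are at least $1/\Delta$, the price is to replace
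$\log\log(1/\pi_*)$ by $\log\log(1/\pi_*)+\log\Delta$ in the classical bound.
This is optimal. It is new for time homogeneous reversible chains, and it
extends to their $c$-stable time inhomogeneous perturbations. The proof shows
that one-step entropy contraction implies hypercontractivity, which answers a
question of Salez. As applications, the biased shuffles of Saloff-Coste and
Z\'u\~niga have relative-sup merging time of order $n\log n$, and the
bases-exchange walk of a rank $r$ matroid on $n$ elements mixes uniformly in
$O(r\log n)$ steps.
\end{abstract}

\section{Introduction}

\subsection{Background}
Suppose that a Markov chain is well understood, and perturb its kernel in a
way that may change at every step. How long does the new chain take to forget
its starting point? Saloff-Coste and Z\'u\~niga \cite{SZ1,SZ2} study this
\emph{merging} problem by means of functional inequalities. As in the time
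homogeneous theory, the available inequalities fall into two groups. Nash and
logarithmic Sobolev inequalities give pointwise control of the transition
probabilities. Entropy inequalities often hold with much better constants,
but the bounds drawn from them concern relative entropy and total variation.

The following example from \cite[Section 4.6]{SZ2} shows the difference.
Shuffle $n$ cards by the lazy walk that exchanges the card in a prescribed
position with a random card. At each step, change the prescribed position at
will and multiply the transition probabilities by factors in $[1/2,3/2]$,
keeping the kernel symmetric. The factors may depend on the whole arrangement
of the deck, so representation theory is not available. The entropy method
points to merging in total variation after order $n\log n$ steps. For the
relative-sup distance, the bound in \cite{SZ2} is of order $n(\log n)^2$. The
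same gap appears for ordinary random transpositions, where the logarithmic
Sobolev inequality \cite{DS,LY} misses the true order \cite{DSh} by a factor
of $\log n$. Can an entropy inequality give the pointwise bound?

We prove that it can, in general. Consider a lazy reversible chain with
modified logarithmic Sobolev constant $\rho$ and smallest stationary mass
$\pi_*$. Its total variation mixing time is at most of order
$\rho^{-1}\log\log(1/\pi_*)$; see \cite{BT}. If its nonzero transition
probabilities are at least $1/\Delta$, we show that its relative-sup mixing
time is at most of order
\begin{equation}\label{sum}
\rho^{-1}\bigl(\log\Delta+\log\log(1/\pi_*)\bigr),
\end{equation}
and that this persists under stable time dependent perturbations. For the
usual shuffles, spin systems and exchange walks on $n$ sites, both terms in
parentheses are of order $\log n$. For these chains, the total variation
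bound given by the modified logarithmic Sobolev inequality is therefore also
a pointwise bound, up to a constant factor.

The closest earlier result is due to Salez, Tikhomirov and Youssef
\cite{STY}, building on \cite{TY}. They prove that the logarithmic Sobolev
constant of a reversible chain is at least $\rho/(20\log\Delta)$. Together
with \cite{DS}, this gives the \emph{product} of the two terms in
(\ref{sum}), which is $n(\log n)^2$ for transpositions. The loss is inherent
in passing through Dirichlet forms. We show in Section \ref{sec-barrier} that
no bound which is monotone in the Dirichlet form, such as those given by Nash
inequalities or the spectral profile \cite{GMT}, does better in this example.

Our argument rests on a relation between entropy and hypercontractivity.
Ahlswede and G\'acs \cite{AG} identified the entropy contraction coefficient
as a limit of hypercontractivity exponents. In a recent note, Salez
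\cite{Sal} shows on general state spaces that a one-step hypercontractive
estimate implies one-step entropy contraction. He asks whether a converse
holds, at a reasonable price, for sufficiently regular reversible kernels.
Theorem \ref{th-hyper} gives such a converse, with a price of optimal order
and without reversibility.

Discrete time raises a further difficulty. The entropy bounds of \cite{SZ2}
use the claim of \cite{DLM} that the modified logarithmic Sobolev constant of
$KK^*$ controls the entropy lost in one step of $K$. Caputo, Chen, Gu and
Polyanskiy \cite{CCGP} disproved this claim, and we observe in Section
\ref{sec-two} that the merging bound derived from it also fails. We give two
substitutes, one in Section \ref{sec-ent} and one in Section \ref{sec-mls}.
In particular, the $n\log n$ merging times stated for biased shuffles in
\cite{SZ2} are correct. For the unperturbed shuffles, see
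\cite{Ga,MPS,SZ0}.

\subsection{Basic notation}
Let $V$ be a finite set with at least two points and let $(K_i)_1^\infty$ be
Markov kernels on $V$. Write $K_{m,n}=K_{m+1}\cdots K_n$. Given a probability
measure $\mu_0$, set $\mu_n=\mu_0K_{0,n}$. All the measures $\mu_n$ are
assumed to be positive. Inequalities between kernels are understood entrywise.

For a kernel $K$ and a measure $\mu$, the adjoint kernel is
\[
K^*(y,x)=\frac{\mu(x)K(x,y)}{\mu K(y)}.
\]
If $\nu$ has density $f$ with respect to $\mu$, then $\nu K$ has density
$K^*f$ with respect to $\mu K$. The adjoint of $K_i$ is always taken with
$\mu=\mu_{i-1}$, so that $\mu_iK_i^*=\mu_{i-1}$. We write
\[
\Ent_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g),\qquad
d_2(\nu,\mu)=\|\nu/\mu-1\|_{\ell^2(\mu)}.
\]

\begin{defin}
The \emph{entropy contraction constant} $\alpha(K,\mu)\in[0,1]$ is the
largest $\alpha$ such that
$\Ent_{\mu K}(K^*g)\le(1-\alpha)\Ent_\mu(g)$ for all $g>0$.
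\end{defin}

\begin{defin}
Let $Q$ be irreducible and reversible with respect to $\pi$, with Dirichlet
form $\cE_Q(f,g)=\langle(I-Q)f,g\rangle_\pi$. Its \emph{modified logarithmic
Sobolev constant} is the largest $\rho$ such that
$\rho\Ent_\pi(g)\le\cE_Q(g,\log g)$ for all $g>0$.
\end{defin}

We set $\pi_*=\min_x\pi(x)$ and call $Q$ \emph{lazy} if $Q(x,x)\ge1/2$ for
all $x$. The constant $\rho$ is at most twice the spectral gap \cite{BT}, so
$\rho\le2$ for a lazy kernel.

\subsection{Merging time and stability}
The next two notions come from \cite{SZ1,SZ2}.

\begin{defin}
For $\eta\in(0,1)$, the \emph{relative-sup merging time} is
\[
T_\infty(\eta)=\inf\Bigl\{n:\ \max_{x,y,z}
\Bigl|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\Bigr|<\eta\Bigr\}.
\]
The total variation merging time $T_{\mathrm{TV}}(\eta)$ is defined likewise
from $\max_{x,y}\|K_{0,n}(x,\cdot)-K_{0,n}(y,\cdot)\|_{\mathrm{TV}}$.
\end{defin}

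Both maxima are nonincreasing in $n$. Averaging over $y$ shows that
\begin{equation}\label{avg}
K_{0,n}(x,z)\le(1+\eta)\mu_n(z)\qquad\text{for }n\ge T_\infty(\eta).
\end{equation}

\begin{defin}
Let $c\ge1$. The sequence $(K_i)_1^\infty$ is \emph{$c$-stable around} a
probability measure $\pi$ if $\mu_0$ can be chosen so that
$c^{-1}\pi\le\mu_n\le c\pi$ for all $n\ge0$.
\end{defin}

The definition in \cite{SZ2} is the case $\mu_0=\pi$. Kernels that preserve
$\pi$ form a $1$-stable sequence. Comparability of the invariant measures is
no substitute for stability, since alternating between similar reversible
kernels can create a drift; see \cite{DHZ}. We have nothing new to say about
how to verify stability. The following theorem describes what it yields.

\begin{theo}\label{th-main}
Let $(Q,\pi)$ be lazy and reversible, with modified logarithmic Sobolev
constant $\rho$ and with all nonzero entries at least $1/\Delta$. Let
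$(K_i)_1^\infty$ be $c$-stable around $\pi$, with $K_i\ge\varepsilon Q$ for
all $i$ and some $\varepsilon\in(0,1]$. Then
\[
T_\infty(\eta)\le\frac{A}{\rho}
\Bigl(1+\log\Delta+\log_+\log\frac1{\pi_*}+\log\frac1\eta\Bigr),
\]
where $A$ depends only on $c$ and $\varepsilon$.
\end{theo}

This is proved with explicit constants in Section \ref{sec-mls-stab}. The
kernels $K_i$ need not be reversible, and they may allow moves that $Q$ does
not. Section \ref{sec-ent} gives versions in terms of $\alpha(K,\mu)$ which
require no laziness, no reversibility and no fixed model $Q$.

\section{Entropy contraction and hypercontractivity}\label{sec-ent}

The idea is that one step of a chain cannot divide a density by more than
$\Delta$. When $q-1\le1/\log\Delta$, the functions $t\log t$ and
$(t^q-t)/(q-1)$ have comparable second derivatives on $[1,\Delta]$, so the
$\ell^q$ norm is dissipated as efficiently as the entropy. Hypercontractivity
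thus proceeds at the entropic rate until $q$ reaches $1+1/\log\Delta$. The
remaining passage to $q=2$ takes a time that does not depend on $\pi_*$.

\subsection{Dissipation functionals}
For $s,t>0$ and $q>1$, set
\[
\Psi_1(s,t)=s\log\frac st-s+t,\qquad
\Psi_q(s,t)=\frac q{q-1}\bigl(s+(q-1)t-qs^{1/q}t^{1-1/q}\bigr).
\]
These functions are nonnegative and homogeneous of degree one, and $\Psi_1$
is jointly convex. We have
\begin{equation}\label{var}
\Ent_\mu(g)=\min_{t>0}\sum_x\mu(x)\Psi_1(g(x),t).
\end{equation}
Hence $\Ent_\mu(g)$ is convex in $g$ and concave in $\mu$, and $\mu\le c\pi$
implies $\Ent_\mu\le c\Ent_\pi$, as in \cite{HS}. For $q\ge1$ and $g>0$,
define
\begin{equation}\label{Dq}
\cD_q^{K,\mu}(g)=\min_{h>0}\sum_{x,y}\mu(x)K(x,y)\Psi_q(g(x),h(y)).
\end{equation}
If $g=f^q$, differentiation in $h(y)$ shows that the minimum is attained at
$h=(K^*f)^q$. Therefore
\begin{align}
\cD_1^{K,\mu}(f)&=\Ent_\mu(f)-\Ent_{\mu K}(K^*f),\label{D1}\\
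\cD_q^{K,\mu}(f^q)&=\frac q{q-1}
\Bigl(\|f\|_{\ell^q(\mu)}^q-\|K^*f\|_{\ell^q(\mu K)}^q\Bigr),
\qquad q>1.\label{Dnorm}
\end{align}
A lower bound on $\cD_q$ by a multiple of the entropy is a discrete time
counterpart of the $q$-logarithmic Sobolev inequalities studied in
\cite{MOS}. The next lemma plays the role that Lemma 1 of \cite{STY} plays
for $q=2$. What matters here is the dependence on $q$.

\begin{lem}\label{lem-psi}
If $q>1$, $\Delta\ge1$ and $s\le\Delta^qt$, then
\[
\Psi_1(s,t)\le\bigl(1+(q-1)\log\Delta\bigr)\Psi_q(s,t).
\]
\end{lem}

\begin{proof}
We may take $t=1$. Put $\theta=1-1/q$. The functions $\Psi_1(\cdot,1)$ and
$\Psi_q(\cdot,1)$ vanish at $1$, and their derivatives are $\log s$ and
$(1-s^{-\theta})/\theta$. For $s\le1$ we have
$(1-s^{-\theta})/\theta\le\log s$, so $\Psi_1(s,1)\le\Psi_q(s,1)$. For
$1\le s\le\Delta^q$, the inequality $1-e^{-r}\ge r/(1+r)$, $r\ge0$, gives
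\[
\frac{1-s^{-\theta}}\theta\ge\frac{\log s}{1+\theta\log s}
\ge\frac{\log s}{1+(q-1)\log\Delta}.
\]
Integrating from $1$ completes the proof.
\end{proof}

\subsection{Hypercontractivity}
For $\Delta\ge1$, $a\in[0,1]$ and $q>1$, define
\[
p_{a,\Delta}(q)=q-\frac{a(q-1)}{1+(q-1)\log(e\Delta)}\in(1,q],
\qquad G_\Delta(q)=(q-1)(e\Delta)^{q-1}.
\]
The following lemma converts a loss of norm into a gain of exponent. It
follows the method of Miclo \cite{Mic}, which is also used in
\cite[Section 4.1]{SZ2}.

\begin{lem}\label{lem-exp}
Let $p=p_{a,\Delta}(q)$. Then
\begin{equation}\label{G}
G_\Delta(p)\le e^{-a}G_\Delta(q).
\end{equation}
Moreover, if a function $f>0$ and a number $Z>0$ satisfy
\begin{equation}\label{loss}
\frac q{q-1}\bigl(\|f\|_{\ell^q(\mu)}^q-Z\bigr)\ge
\frac{a}{1+(q-1)\log\Delta}\Ent_\mu(f^q),
\end{equation}
then $Z^{1/q}\le\|f\|_{\ell^p(\mu)}$.
\end{lem}

\begin{proof}
Put $s=q-1$ and $\delta=q-p$. Then
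\[
\log\frac{G_\Delta(p)}{G_\Delta(q)}
=\log\Bigl(1-\frac\delta s\Bigr)-\delta\log(e\Delta)
\le-\delta\Bigl(\frac1s+\log(e\Delta)\Bigr)=-a.
\]
For the second statement, normalize $\|f\|_{\ell^q(\mu)}=1$ and set
$E=\Ent_\mu(f^q)$ and $\gamma=a/(1+s\log\Delta)$. By (\ref{loss}),
\[
q^{-1}\log Z\le q^{-1}(Z-1)\le-\gamma sE/q^2.
\]
By H\"older's inequality, $r\mapsto\log\|f\|_{\ell^{1/r}(\mu)}$ is convex.
Its derivative at $r=1/q$ is $-E$, so
\[
\log\|f\|_{\ell^p(\mu)}\ge-(1/p-1/q)E.
\]
It remains to check that $1/p-1/q\le\gamma s/q^2$. This is equivalent to
$\delta(1+s\log\Delta+as/q)\le as$, which holds because
$\delta(1+s\log\Delta+s)=as$ and $a/q\le1$.
\end{proof}

\begin{theo}\label{th-hyper}
Let $K$ be a Markov kernel and let $\alpha=\alpha(K,\mu)$. Assume that the
nonzero entries of $K^*$ are at least $1/\Delta$. Then, for every $q>1$,
\[
\|K^*\|_{\ell^p(\mu)\to\ell^q(\mu K)}\le1\qquad\text{when}\qquad
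\frac{p-1}{q-1}=1-\frac{\alpha}{1+(q-1)\log(e\Delta)}.
\]
\end{theo}

\begin{proof}
By continuity and $|K^*f|\le K^*|f|$, it suffices to treat $f>0$. Set $g=f^q$
and $h=(K^*f)^q$. If $K(x,y)>0$, then
$K^*f(y)\ge K^*(y,x)f(x)\ge f(x)/\Delta$, that is, $g(x)\le\Delta^qh(y)$. Use
$h$ as a test function in the definition of $\cD_1$ and apply Lemma
\ref{lem-psi} to each term. Since $h$ is the minimizer for $\cD_q$, we obtain
\begin{equation}\label{qLS}
\alpha\Ent_\mu(g)\le\cD_1^{K,\mu}(g)\le
\bigl(1+(q-1)\log\Delta\bigr)\cD_q^{K,\mu}(g).
\end{equation}
By (\ref{Dnorm}), this is (\ref{loss}) with $a=\alpha$ and
$Z=\|K^*f\|^q_{\ell^q(\mu K)}$.
\end{proof}

Write $\alpha_i=\alpha(K_i,\mu_{i-1})$. By definition, the relative entropy
of $K_{0,n}(x,\cdot)$ with respect to $\mu_n$ is at most
$\exp(-\sum_1^n\alpha_i)\log(1/\mu_0(x))$. Up to a factor of order $\Delta$,
the same expression controls the chi-square distance.

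\begin{theo}\label{th-l2}
Let $(K_i)_1^\infty$ be Markov kernels such that the nonzero entries of
$K_1^*,\dots,K_n^*$ are at least $1/\Delta$. Then, for all $x\in V$,
\[
\log\bigl(1+d_2(K_{0,n}(x,\cdot),\mu_n)^2\bigr)\le
2e\Delta\exp\Bigl(-\sum_{i=1}^n\alpha_i\Bigr)\log\frac1{\mu_0(x)}.
\]
\end{theo}

\begin{proof}
Set $q_n=2$ and $q_{i-1}=p_{\alpha_i,\Delta}(q_i)$. By (\ref{G}),
\[
q_0-1\le G_\Delta(q_0)\le e\Delta\exp\Bigl(-\sum_1^n\alpha_i\Bigr).
\]
Let $f_i=K_{0,i}(x,\cdot)/\mu_i$, so that $f_i=K_i^*f_{i-1}$. Theorem
\ref{th-hyper}, applied $n$ times, gives
\[
\log\|f_n\|_{\ell^2(\mu_n)}\le\log\|f_0\|_{\ell^{q_0}(\mu_0)}
=\Bigl(1-\frac1{q_0}\Bigr)\log\frac1{\mu_0(x)}.
\]
Finally, $\|f_n\|^2_{\ell^2(\mu_n)}=1+d_2(K_{0,n}(x,\cdot),\mu_n)^2$.
\end{proof}

\begin{rem}\label{rem-sharp}
The dependence on $\Delta$ has the right order. Let $u$ be uniform on $N$
points and let $K(x,y)=\frac12\mathbf 1_{x=y}+\frac1{2N}$. Here $\Delta=2N$,
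and $\alpha$ and $\rho$ are at least $1/2$. Testing on the indicator of a
point shows that $\|K\|_{\ell^p(u)\to\ell^q(u)}\le1$, $p\ge1$, forces
\[
1/p-1/q\le\min\{1-1/q,\ \log2/\log N\}.
\]
Theorem \ref{th-hyper} attains this up to a universal factor for every
$q\in(1,2]$. Also $K^n(x,x)\ge2^{-n}$, so $T_\infty(\eta)\ge\log_2N-1$ by
(\ref{avg}), whereas $\log\log(1/\pi_*)=\log\log N$. Thus the first term in
(\ref{sum}) is needed. The second is needed already in total variation, as
the bounded degree graphs of Hermon \cite{Her} show.
\end{rem}

\subsection{The relative sup norm}
Pointwise bounds follow from chi-square bounds for the chain and for its time
reversal.

\begin{lem}\label{lem-sup}
Let $R=K_{2n}^*K_{2n-1}^*\cdots K_{n+1}^*$. Suppose that
$\log(1+d_2(\nu,\mu_n)^2)\le\eta/8$ whenever $\nu$ is a row of $K_{0,n}$ or of
$R$. Then $T_\infty(\eta)\le2n$.
\end{lem}

\begin{proof}
Since $R(y,z)=\mu_n(z)K_{n,2n}(z,y)/\mu_{2n}(y)$,
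\[
\frac{K_{0,2n}(x,y)}{\mu_{2n}(y)}-1=\sum_z\mu_n(z)
\Bigl(\frac{K_{0,n}(x,z)}{\mu_n(z)}-1\Bigr)
\Bigl(\frac{R(y,z)}{\mu_n(z)}-1\Bigr).
\]
By the Cauchy--Schwarz inequality, this is at most $e^{\eta/8}-1\le\eta/4$ in
absolute value. The ratio of two numbers in $[1-\eta/4,1+\eta/4]$ differs
from $1$ by at most $2\eta/3$.
\end{proof}

\subsection{Entropy contraction under $c$-stability}
The constants $\alpha_i$ involve the measures $\mu_i$, which are rarely
known. Under stability they can be replaced by the constants of model
kernels, and only the models need to have entries bounded below.

\begin{theo}\label{th-alpha}
For each $i$, let $Q_i$ be a Markov kernel with invariant probability measure
$\pi_i\ge\pi_*>0$, and let $Q_i^*$ be its adjoint with respect to $\pi_i$.
Assume that $\alpha(Q_i,\pi_i)$ and $\alpha(Q_i^*,\pi_i)$ are at least
$\alpha>0$, and that the nonzero entries of $Q_i$ and $Q_i^*$ are at least
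$1/\Delta$. Assume also that, for all $i$,
\[
K_i\ge\varepsilon Q_i,\qquad c^{-1}\pi_i\le\mu_{i-1}\le c\pi_i,
\qquad c^{-1}\pi_i\le\mu_i\le c\pi_i.
\]
Then
\[
T_\infty(\eta)\le2\Bigl\lceil\frac{c^2}{\varepsilon\alpha}
\log\frac{44\Delta\log(c/\pi_*)}\eta\Bigr\rceil.
\]
\end{theo}

\begin{proof}
Let $a=\varepsilon\alpha/c^2$. We have
\begin{equation}\label{flow}
\mu_{i-1}(x)K_i(x,y)\ge(\varepsilon/c)\,\pi_i(x)Q_i(x,y).
\end{equation}
Use (\ref{Dq}), then (\ref{qLS}) for $(Q_i,\pi_i)$, and then (\ref{var}). For
all $g>0$ and $q>1$, this gives
\[
\cD_q^{K_i,\mu_{i-1}}(g)\ge\frac\varepsilon c\,\cD_q^{Q_i,\pi_i}(g)
\ge\frac{\varepsilon\alpha\Ent_{\pi_i}(g)}{c\,(1+(q-1)\log\Delta)}
\ge\frac{a\Ent_{\mu_{i-1}}(g)}{1+(q-1)\log\Delta}.
\]
By Lemma \ref{lem-exp}, $K_i^*$ is a contraction from $\ell^p(\mu_{i-1})$ to
$\ell^q(\mu_i)$ for $p=p_{a,\Delta}(q)$. The proof of Theorem \ref{th-l2} now
yields
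\[
\log\bigl(1+d_2(K_{0,n}(x,\cdot),\mu_n)^2\bigr)
\le2e\Delta e^{-an}\log(c/\pi_*).
\]
Inequality (\ref{flow}) can also be written
$\mu_i(y)K_i^*(y,x)\ge(\varepsilon/c)\pi_i(y)Q_i^*(y,x)$. Hence the same
bound holds for the sequence $K_{2n}^*,\dots,K_{n+1}^*$ with initial measure
$\mu_{2n}$. Apply Lemma \ref{lem-sup} and note that $16e<44$.
\end{proof}

\section{Modified logarithmic Sobolev inequalities}\label{sec-mls}

The constant that is usually available in the literature is $\rho$. It can be
much larger than the one-step constant $\alpha$ of the same kernel
\cite{CCGP}, so Theorem \ref{th-main} needs another argument.

\subsection{A two-point example}\label{sec-two}
The last proposition of \cite[Section 4.5]{SZ2} asserts that, for a universal
$\kappa>0$,
\begin{equation}\label{false}
\|K_{0,n}(x,\cdot)-K_{0,n}(y,\cdot)\|_{\mathrm{TV}}^2\le
2\log\Bigl(\frac1{\min\mu_0}\Bigr)\prod_{i=1}^n(1-\kappa\rho_i),
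\end{equation}
where $\rho_i$ is the modified logarithmic Sobolev constant of
$(K_iK_i^*,\mu_{i-1})$. This fails on $V=\{0,1\}$. Write $m_i=\mu_i(1)$ and
take
\[
m_0=2^{-n-1},\qquad K_i(1,1)=1,\qquad K_i(0,1)=m_{i-1}.
\]
Then $m_i=2m_{i-1}-m_{i-1}^2$, so $m_i\le1/2$ for $i\le n$, and
\[
K_iK_i^*(1,0)=\frac{1-m_{i-1}}{2-m_{i-1}}\ge\frac13.
\]
For a reversible kernel $P$ on two points, $\cE_P(g,\log g)$ is
$P(0,1)+P(1,0)$ times the covariance of $g$ and $\log g$. This covariance is
at least $\Ent(g)$ by Jensen's inequality. Hence $\rho_i\ge1/3$, and the
right side of (\ref{false}) tends to $0$ as $n\to\infty$. However,
$K_{0,n}(1,1)=1$ and $K_{0,n}(0,1)\le m_n\le1/2$.

\subsection{Averaging in time}
When all the kernels dominate one model $Q$, we can recover contraction over
a geometrically distributed number of steps. To do so, we apply the modified
logarithmic Sobolev inequality to an average of present and future densities.

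\begin{lem}\label{lem-avg}
Let $(Q,\pi)$ be lazy and reversible with modified logarithmic Sobolev
constant $\rho$. Let $g_0,g_1,\dots$ be functions on $V$, uniformly bounded
away from $0$ and $\infty$. Then
\[
\rho\Ent_\pi(g_0)\le26\sum_{k\ge0}2^{-k}\sum_{x,y}\pi(x)Q(x,y)
\Psi_1(g_k(x),g_{k+1}(y)).
\]
\end{lem}

\begin{proof}
Set $u=\sum_{k\ge0}2^{-k-1}g_k$ and $v=\sum_{k\ge0}2^{-k-1}g_{k+1}$, so that
$g_0+v=2u$. Let
\[
B=\sum_{x,y}\pi(x)Q(x,y)\Psi_1(u(x),v(y)),\qquad
X=\pi\bigl((u-v)^2/u\bigr).
\]
By joint convexity of $\Psi_1$, it is enough to prove that
$\rho\Ent_\pi(g_0)\le52B$. We use the elementary bounds
\begin{equation}\label{quad}
\frac{(s-t)^2}{2\max\{s,t\}}\le\Psi_1(s,t)\le\frac{(s-t)^2}t.
\end{equation}
Since $v\le2u$ and $Q(x,x)\ge1/2$, the lower bound gives
$X\le4\pi(\Psi_1(u,v))\le8B$.

Next, for $r,s,t>0$, a direct computation shows that
\[
2\Psi_1(s,r)+\frac{(r-t)^2}t-\Psi_1(s,t)=\Psi_1(s,r^2/t)\ge0.
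\]
Take $s=u(x)$, $t=u(y)$ and $r=v(y)$, and sum against $\pi(x)Q(x,y)$. We get
\[
\rho\Ent_\pi(u)\le\cE_Q(u,\log u)
=\sum_{x,y}\pi(x)Q(x,y)\Psi_1(u(x),u(y))\le2B+X.
\]

Finally, because $g_0+v=2u$, for every constant $t>0$ we have
\[
\Psi_1(g_0,t)+\Psi_1(v,t)=2\Psi_1(u,t)+\Psi_1(g_0,u)+\Psi_1(v,u).
\]
Take $t=\pi(u)$ and integrate. By (\ref{var}), the upper bound in
(\ref{quad}) and $|g_0-u|=|v-u|$, we obtain
$\Ent_\pi(g_0)\le2\Ent_\pi(u)+2X$. As $\rho\le2$,
\[
\rho\Ent_\pi(g_0)\le4B+6X\le52B.\qedhere
\]
\end{proof}

\subsection{Modified logarithmic Sobolev inequalities and $c$-stability}
\label{sec-mls-stab}

\begin{theo}\label{th-rho}
Under the hypotheses of Theorem \ref{th-main}, set
$a=\varepsilon\rho/(26c^2)$ and $\Delta'=c^2\Delta/\varepsilon$. Then, for
all $m\ge1$ and $x\in V$,
\begin{equation}\label{rho-l2}
\log\bigl(1+d_2(K_{0,2m}(x,\cdot),\mu_{2m})^2\bigr)\le
4e\Delta'e^{-am}\log\frac1{\mu_0(x)}.
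\end{equation}
Moreover,
\[
T_\infty(\eta)\le4\Bigl\lceil\frac1a
\log\frac{87\Delta'\log(c/\pi_*)}\eta\Bigr\rceil.
\]
\end{theo}

\begin{proof}
The only properties of the sequence that we use are
\begin{equation}\label{H}
c^{-1}\pi\le\mu_i\le c\pi,\qquad
\mu_i(x)K_{i+1}(x,y)\ge(\varepsilon/c)\,\pi(x)Q(x,y),\qquad i\ge0.
\end{equation}
Let $f_0>0$ be a probability density with respect to $\mu_0$ and set
$f_{i+1}=K_{i+1}^*f_i$. Each $f_i$ takes its values between $\min f_0$ and
$\max f_0$. Fix $q>1$ and put $g_i=f_i^q$ and $Z_i=\mu_i(g_i)$.

If $Q(x,y)>0$, then (\ref{H}) and reversibility give
$K_{i+1}^*(y,x)\ge\varepsilon c^{-2}Q(y,x)\ge1/\Delta'$. Hence
$g_i(x)\le(\Delta')^qg_{i+1}(y)$. Write $L=1+(q-1)\log\Delta'$. By Lemma
\ref{lem-psi}, (\ref{H}) and (\ref{Dnorm}),
\begin{align*}
\sum_{x,y}\pi(x)Q(x,y)\Psi_1(g_i(x),g_{i+1}(y))
&\le\frac{cL}\varepsilon\sum_{x,y}\mu_i(x)K_{i+1}(x,y)
\Psi_q(g_i(x),g_{i+1}(y))\\
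&=\frac{cL}\varepsilon\,\frac q{q-1}(Z_i-Z_{i+1}).
\end{align*}
Let $N$ be a random integer with $\mathbb P(N=k)=2^{-k}$, $k\ge1$. Then
\[
\sum_{k\ge0}2^{-k}(Z_{n+k}-Z_{n+k+1})=Z_n-\mathbb EZ_{n+N}.
\]
Apply Lemma \ref{lem-avg} to $g_n,g_{n+1},\dots$ and use
$\Ent_{\mu_n}\le c\Ent_\pi$. The result is
\[
\frac aL\Ent_{\mu_n}(f_n^q)\le\frac q{q-1}\bigl(Z_n-\mathbb EZ_{n+N}\bigr).
\]
This is (\ref{loss}) with $Z=\mathbb EZ_{n+N}$, and $a\le1$. Lemma
\ref{lem-exp} and Jensen's inequality show that, for all $n\ge0$ and $q>1$,
\begin{equation}\label{geo}
\mathbb E\log\|f_{n+N}\|_{\ell^q(\mu_{n+N})}\le\log\|f_n\|_{\ell^p(\mu_n)},
\qquad p=p_{a,\Delta'}(q).
\end{equation}

Let $S_j$ be the partial sums of independent copies of $N$, with $S_0=0$. Set
$q_m=2$ and $q_{j-1}=p_{a,\Delta'}(q_j)$. By (\ref{G}),
$q_0-1\le e\Delta'e^{-am}$. For $j=1,\dots,m$, condition on $S_{j-1}$ and
apply (\ref{geo}) with $q=q_j$. This gives
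\[
\mathbb E\log\|f_{S_m}\|_{\ell^2(\mu_{S_m})}
\le\log\|f_0\|_{\ell^{q_0}(\mu_0)}.
\]
The sequence $\log\|f_n\|_{\ell^2(\mu_n)}$ is nonnegative and nonincreasing.
Also $\mathbb P(S_m\le2m)\ge1/2$, since this is the probability of at least
$m$ heads in $2m$ fair tosses. Therefore
\[
\log\|f_{2m}\|_{\ell^2(\mu_{2m})}\le2\log\|f_0\|_{\ell^{q_0}(\mu_0)}.
\]
Letting $f_0$ tend to $\mathbf 1_x/\mu_0(x)$ proves (\ref{rho-l2}).

Since $\pi(x)Q(x,y)$ is symmetric, the infinite sequence
$K_{4m}^*,\dots,K_1^*,K_1,K_2,\dots$ with initial measure $\mu_{4m}$ also
satisfies (\ref{H}). Thus (\ref{rho-l2}) holds for it as well. Apply Lemma
\ref{lem-sup} with $n=2m$ and note that $32e<87$.
\end{proof}

\begin{rem}
With $q=1$ and (\ref{D1}) in place of (\ref{Dnorm}), the same argument gives
$\Ent_{\mu_{2m}}(f_{2m})\le2(1-a)^m\Ent_{\mu_0}(f_0)$. This needs no
assumption on the size of the entries of $Q$.
\end{rem}

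\subsection{Time homogeneous chains}

\begin{cor}\label{cor-hom}
There is a universal constant $C$ with the following property. Let $(Q,\pi)$
be reversible, with modified logarithmic Sobolev constant $\rho$ and with all
nonzero off-diagonal entries at least $1/\Delta$. Set $H_t=e^{-t(I-Q)}$ and
$\Lambda=1+\log\Delta+\log_+\log(1/\pi_*)$. Then, for $\eta\in(0,1)$,
\[
\max_{x,y}\Bigl|\frac{H_t(x,y)}{\pi(y)}-1\Bigr|\le\eta
\qquad\text{for}\quad t\ge\frac C\rho\Bigl(\Lambda+\log\frac1\eta\Bigr).
\]
If $Q$ is nonnegative definite, the same holds for $Q^t$ at integer times.
Moreover, the eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of
$I-Q$ satisfy $\lambda_k\ge\rho\log k/(C\Lambda)$ for $k\ge1$.
\end{cor}

\begin{proof}
The kernel $\tilde Q=(3I+Q)/4$ is lazy, its constant is $\rho/4$, and its
nonzero entries are at least $1/(4\Delta)$. Apply Theorem \ref{th-rho} with
$K_i=\tilde Q$ and $c=\varepsilon=1$. By (\ref{avg}), there is an integer
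$n\le C\rho^{-1}(\Lambda+\log(1/\eta))$ such that
\[
\sum_{k\ge1}(1-\lambda_k/4)^n\phi_k(x)^2
=\frac{\tilde Q^n(x,x)}{\pi(x)}-1\le\eta\qquad\text{for all }x,
\]
where the $\phi_k$ are orthonormal eigenfunctions. For $0\le\lambda\le2$ we
have $1-\lambda\le e^{-\lambda}\le1-\lambda/4$. The spectral expansions of
$H_t$ and $Q^t$ and the Cauchy--Schwarz inequality now give the first two
claims. Integrating over $x$ and letting $\eta\to1$ gives
$\sum_{j\ge1}e^{-t\lambda_j}\le1$ at $t=C\Lambda/\rho$. Hence
$ke^{-t\lambda_k}\le1$.
\end{proof}

\section{Examples involving entropy inequalities}

\subsection{Biased shuffles}
Let $u$ be the uniform measure on $S_n$, $n\ge2$. Let $Q_i$ be the kernel
that moves from $x$ to $x\circ(i,j)$ with probability $1/(2n)$ for each
$j\ne i$, and otherwise holds. The average $\overline Q=n^{-1}\sum_iQ_i$ is
the lazy random transposition walk. In the shuffles of \cite{SZ2} the model
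changes with time, so we use Theorem \ref{th-alpha}. The required one-step
estimate is proved by conditioning on one position, as was done for
logarithmic Sobolev inequalities and their modified form in
\cite{LY,Goel}.

\begin{lem}\label{lem-star}
If $Q\in\{Q_1,\dots,Q_n,\overline Q\}$, then $\alpha(Q,u)\ge1/(8n)$.
\end{lem}

\begin{proof}
By (\ref{Dq}), $\cD_1^{Q,u}$ is concave in $Q$. By symmetry, it is therefore
enough to treat $Q_1$. Fix $h\in[1/2,3/4]$ and let $w$ be the probability
measure on $\{1,\dots,n\}$ with $w(1)=h$ and $w(j)=(1-h)/(n-1)$ for $j\ge2$.
For $g>0$ on $S_n$, set
\[
g_y(j)=g(y\circ(1,j)),\qquad D(w)=\sum_yu(y)\Ent_w(g_y),
\]
where $(1,1)$ is the identity. When $h=(n+1)/(2n)$, we have
$D(w)=\cD_1^{Q_1,u}(g)$. We prove by induction on $n$, with $h$ fixed, that
\begin{equation}\label{ind}
\Ent_u(g)\le8(n-1)D(w).
\end{equation}

Normalize $u(g)=1$. Let $\nu$ be uniform on $\{1,\dots,n\}$ and let
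$\bar g_j(b)$ be the average of $g$ over $\{x:x(j)=b\}$. The array
$\bar g_j(b)$ has mean $1$ in each of its two indices. It is also the average
of $g_y(j)$ over $\{y:y(1)=b\}$. Since $w\ge\nu/4$ and the entropy is convex
in the function,
\[
D(w)\ge\frac1{4n}\sum_b\Ent_\nu\bigl(j\mapsto\bar g_j(b)\bigr)
=\frac1{4n^2}\sum_{b,j}\bar g_j(b)\log\bar g_j(b)
=\frac1{4n}\sum_j\Ent_\nu(\bar g_j).
\]
Hence
\begin{equation}\label{marg}
\frac1{n-1}\sum_{k=2}^n\Ent_\nu(\bar g_k)\le8D(w).
\end{equation}
For $n=2$ this is (\ref{ind}). For $n\ge3$ and $k\ge2$, let $w_k$ give mass
$h$ to $1$, no mass to $k$, and mass $(1-h)/(n-2)$ to each other point. Every
set $\{x:x(k)=b\}$ is a copy of $S_{n-1}$. The chain rule for entropy and the
induction hypothesis give
\[
\Ent_u(g)\le\Ent_\nu(\bar g_k)+8(n-2)D(w_k).
\]
Average over $k\ge2$. The average of the $w_k$ is $w$ and $D$ is concave, so
(\ref{marg}) yields (\ref{ind}).
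\end{proof}

\begin{theo}\label{th-shuffle}
Let $(K_i)_1^\infty$ be $c$-stable around $u$. Assume that, for each $i$,
$K_i\ge\varepsilon Q$ for some $Q\in\{Q_1,\dots,Q_n,\overline Q\}$ which may
depend on $i$. Then
\[
\frac{\log(n!/(2c))}{\log(2/\varepsilon)}\le T_\infty(\eta)
\le A(c,\varepsilon)\,n\Bigl(\log n+\log\frac1\eta\Bigr).
\]
\end{theo}

\begin{proof}
The models are symmetric. For the upper bound, use Theorem \ref{th-alpha}
with $\alpha=1/(8n)$, $\Delta=n^2$ and $\pi_*=1/n!$. For the lower bound,
(\ref{avg}) gives $(\varepsilon/2)^t\le K_{0,t}(x,x)\le2c/n!$ at
$t=T_\infty(\eta)$.
\end{proof}

The symmetric perturbations of \cite[Section 4.6.1]{SZ2} satisfy these
hypotheses with $c=1$. The sticky permutations of \cite[Section 4.6.2]{SZ2}
satisfy them by the stability estimates recalled there from \cite{SZw}. The
relative-sup bounds stated in \cite{SZ2} for these two families are of order
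$n(\log n)^2$ and $n^2\log n$. In both cases the true order is $n\log n$.

\subsection{A limitation of Dirichlet forms}\label{sec-barrier}
Theorem \ref{th-shuffle} becomes false, even in total variation, if the
comparison of kernels is replaced by a comparison of Dirichlet forms. The
chain below is made to visit a family of nested sets in turn, an idea also
used in \cite{Her}.

\begin{pro}\label{pro-barrier}
There are a universal constant $C$ and symmetric, nonnegative definite Markov
kernels $P$ on $S_n$, $n\ge2$, such that $\cE_Q(f,f)\le C\cE_P(f,f)$ for all
$f$ and $Q\in\{Q_n,\overline Q\}$, while the chain driven by $P$ has
$T_{\mathrm{TV}}(1/4)\ge n(\log n)^2/C$.
\end{pro}

\begin{proof}
For $k=1,\dots,n-1$ in turn, start from $B=\{k,\dots,n\}$ and repeatedly
replace $B$ by its $\lfloor|B|/2\rfloor$ smallest elements until $B=\{k\}$.
After each replacement, record the set
\[
\{x:\ x(i)=i\text{ for }i<k,\ x(k)\in B\}.
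\]
This produces sets $S_n=A_0\supset A_1\supset\cdots\supset A_J$ with
$u(A_j)\le u(A_{j-1})/2$. Let $k_j$ be the value of $k$ used for $A_j$. Each
$k$ is used $\lfloor\log_2(n-k+1)\rfloor\ge1$ times. From any point of $A_j$,
one step of $Q$ leaves $A_j$ with probability at most $k_j/n$.

Put $L_j=A_j\setminus A_{j+1}$, with $A_{J+1}=\emptyset$, and
$w_j=k_ju(A_j)/(8n)$. Let $R$ be the birth and death kernel on
$\{0,\dots,J\}$ given by
\[
u(L_{j-1})R(j-1,j)=u(L_j)R(j,j-1)=w_j.
\]
It is well defined and lazy because $u(L_j)\ge u(A_j)/2$. Set
$P(x,y)=R(i,j)/|L_j|$ for $x\in L_i$ and $y\in L_j$. This kernel is symmetric
and nonnegative definite.

Let $\bar f$ be obtained by averaging $f$ over each $L_j$, and let $\delta_j$
be the difference of its values on $L_j$ and $L_{j-1}$. Then
\[
\cE_P(f,f)=\|f-\bar f\|_{\ell^2(u)}^2+\sum_jw_j\delta_j^2,\qquad
\cE_Q(\bar f,\bar f)\le8\sum_jw_j\Bigl(\sum_{i\le j}|\delta_i|\Bigr)^2.
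\]
For $i\le j$ we have $w_j\le(1+j-i)2^{i-j}w_i$. By Young's convolution
inequality, $\cE_Q(\bar f,\bar f)$ is at most a universal multiple of
$\sum_iw_i\delta_i^2$. The comparison follows, since
$\cE_Q(f,f)\le2\|f-\bar f\|_{\ell^2(u)}^2+2\cE_Q(\bar f,\bar f)$.

The mean time for $R$ to go from $J$ to $0$ is
\[
\sum_{j=1}^J\frac{u(A_j)}{w_j}
=8n\sum_{k=1}^{n-1}\frac{\lfloor\log_2(n-k+1)\rfloor}k,
\]
which is of order $n(\log n)^2$. Let $T=T_{\mathrm{TV}}(1/4)$. Since
$u(L_0)\ge1/2$, we have $P^T(x,L_0)\ge1/4$ for all $x$. The mean time above
is therefore at most $4T$.
\end{proof}

As $\cE_{P^*P}\ge\cE_P$, the kernel $P^*P$ inherits every Nash, logarithmic
Sobolev and spectral profile inequality of the transposition walks, up to the
factor $C$. These inequalities alone cannot give a bound of smaller order than
$n(\log n)^2$.

\subsection{Matroids and the hard-core model}
The bases-exchange walk of a matroid removes a uniform element from the
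current basis, and then moves to a uniform basis containing the remaining
elements. Its kernel $Q$ is symmetric and nonnegative definite. Cryan, Guo
and Mousa \cite{CGM} proved that $\rho\ge1/r$, where $r$ is the rank.

\begin{theo}
There is a universal constant $C$ such that, for every matroid of rank $r$ on
$n\ge2$ elements, with $\pi$ the uniform measure on its bases,
\[
\max_{x,y}\Bigl|\frac{Q^t(x,y)}{\pi(y)}-1\Bigr|\le\eta
\qquad\text{for}\quad t\ge Cr\Bigl(\log n+\log\frac1\eta\Bigr).
\]
\end{theo}

\begin{proof}
Apply Corollary \ref{cor-hom} with $\Delta=rn$ and $\pi_*\ge n^{-r}$.
\end{proof}

The route through \cite{STY,DS} gives $r\log n\,\log(r\log n)$. The order
$r\log n$ cannot be improved. For the partition matroid with $r\ge2$ blocks of
size $n/r\ge2$, the eigenvalue $1-1/r$ has multiplicity $n-r$. The maximum
above is then at least $(n/2)(1-1/r)^t$.

Finally, consider the heat-bath dynamics $Q$ for the hard-core model with
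fugacity $\lambda$ on a graph with $n$ vertices and maximum degree $D\ge3$.
Assume that
\[
n^{-2}\le\lambda\le(1-\delta)\frac{(D-1)^{D-1}}{(D-2)^D}.
\]
Chen, Feng, Yin and Zhang \cite{CFYZ} proved that $\rho\ge b(\delta)/n$, with
$b(\delta)>0$ independent of $D$. Here $\lambda\le4$, so we may take
$\Delta=5n^3$, and $\log(1/\pi_*)\le n\log(5n^2)$. By Corollary
\ref{cor-hom}, the dynamics mixes in the relative-sup distance in
$O_\delta(n\log n)$ steps, whatever the degree. By Theorem \ref{th-main} with
$c=1$, the lazy dynamics merges in $O_{\delta,\varepsilon}(n\log n)$ steps
when the vertices are selected with arbitrary time dependent probabilities,
each at least $\varepsilon/n$.

\end{document}
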